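# The resolution limit for the Blumenthal–Getoor indices of a discretely observed process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small jumps of a semimartingale may involve several activity indices, a continuum of them, or an index that moves randomly in time. We describe all these cases by a random measure, the spectrum of Blumenthal–Getoor indices, and determine how much of it $n$ high-frequency observations reveal. If $\beta_1$ is the leading index, the observations act as an ideal low-pass filter with cutoff $\frac12\log n$ in the variable $\sqrt{\beta(\beta_1-\beta)}$. We obtain the exact local minimax constant for estimating the spectrum, at the rate $1/\log n$. Indices spaced by $4\pi\theta/\log n$ in this variable can be estimated at a polynomial rate if and only if $\theta>1$, and we find the minimax exponent. Without any condition on the spacing, the minimax rate for a leading index of positive intensity is $(\log n)^{-2}$. All upper bounds come from one convex program, which uses neither the number of indices nor their separation.

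## 1. Introduction

Let $X$ be a real Itô semimartingale on $[0,1]$, observed at the times $i\Delta$, where $\Delta=1/n$. Its characteristics, relative to the truncation $x1_{\{|x|\le1\}}$, are
$$B_t=\int_0^tb_s\,ds,\qquad C_t=\int_0^tc_s\,ds,\qquad \nu(dt,dx)=dt\,F_t(dx).$$
A bounded time interval contains few large jumps, so only the behavior of $\nu$ near $0$ can be learned. We ask how much of this behavior a sample of size $n$ reveals.

Aït-Sahalia and Jacod (2009) estimated the Blumenthal–Getoor (BG) index $\beta_1$, the exponent at which $F_t([-u,u]^c)$ diverges as $u\to0$. Aït-Sahalia and Jacod (2012) then considered expansions
$$F_t([-u,u]^c)\approx\sum_{i=1}^ja^i_t\,u^{-\beta_i},\qquad \beta_1>\dots>\beta_j. \tag{1}$$
They proved that indices above $\beta_1/2$ can be identified and that, in general, indices below $\beta_1/2$ cannot. Their Fisher information calculation points to the rate $n^{-(2\beta_i-\beta_1)/4}$, up to logarithms. For the leading index, Jing et al. (2012) improved the original estimator, and Reiß (2013) and Bull (2016) came within $n^\varepsilon$ of this rate, for Lévy processes and semimartingales respectively. Mies (2020) reached it, up to logarithms, for all the identifiable indices of a Lévy process.

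These results concern a known number of indices, each a fixed distance from the next. Aït-Sahalia and Jacod single out the need to know this number and this distance as the main drawbacks of their procedure, and they leave general random indices aside. We remove these restrictions, replacing the sum in (1) by an integral against an arbitrary random measure $a_t(d\beta)$. The parameter is then the *spectrum* $A=\int_0^1a_t\,dt$.

Our main result is that the problem is governed by the semicircle
$$\omega(\beta)=\sqrt{\beta(\beta_1-\beta)},$$
whose summit is the identifiability boundary $\beta_1/2$. In the variable $\omega$, the Fourier components of $A$ on $(\beta_1/2,\beta_1)$ can be recovered below the frequency $\frac12\log n$, and cannot be recovered above it. We also obtain three minimax results.

* **The spectrum.** The function $x\mapsto A((x,2])$ can be estimated in $L^1(g(x)dx)$ with error asymptotic to
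$$\frac{\pi}{\log n}\int g(\beta)\,\frac{\sqrt{\beta(\beta_1-\beta)}}{\beta-\beta_1/2}\,A(d\beta).$$
This is the exact local minimax risk, constant included.
* **The individual indices.** If the indices are at least $4\pi\theta/\log n$ apart in the variable $\omega$, the minimax exponent for estimating $\beta_i$ is
$$\Big(1-\frac1\theta\Big)^+\,\frac{2\beta_i-\beta_1}{4}.$$
It increases from $0$ at $\theta=1$ to the parametric exponent at $\theta=\infty$.
* **The leading index.** If $\beta_1$ has positive intensity, but nothing is known about the indices just below it, the minimax rate for $\beta_1$ is $(\log n)^{-2}$.

Here is why the semicircle appears. Counting the increments larger than $e^{-s}$ measures $\int e^{s\beta}A(d\beta)$ with an error of order $e^{s\beta_1/2}$. The Brownian part prevents us from going beyond $s=\frac12\log n$. Put $\lambda=\beta-\beta_1/2$. We can therefore estimate the integral of a test function $\int v(s)e^{s\lambda}ds$ against $A$ when $v$ is small, that is, when the test function is small for imaginary $\lambda$. The map $\omega=\sqrt{\beta_1^2/4-\lambda^2}$ sends the imaginary axis to $[\beta_1/2,\infty)$ and the identifiable indices to $[0,\beta_1/2)$. These are disjoint parts of one line, and a band-limited function can be large on the second while negligible on the first.

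Several ideas are borrowed. The bias correction of the counts is due to Bull (2016). Separation thresholds for Fourier data go back to Donoho (1992) and Candès and Fernandez-Granda (2014), and Moitra (2015) found the sharp one, with a lower bound based on interlacing measures. Fitting a positive measure and testing it against a nonnegative function that vanishes on the true support is a standard device; see de Castro and Gamboa (2012) and Wu and Yang (2020). The square-root substitution is familiar from Chebyshev-type extremal problems. Resolution in Laplace inversion under small additive noise was studied by Bertero, Boccacci and Pike (1982). The reduction of the present problem to an ideal filter, and the resulting minimax statements, appear to be new.

Section 2 defines the spectrum. Section 3 gives lower bounds for Lévy processes. Sections 4 and 5 construct estimators for semimartingales, and Section 6 matches the two sets of bounds. Section 7 concludes, and the proofs are in the Appendix.

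## 2. The spectrum of Blumenthal–Getoor indices

The filtration satisfies the usual conditions. Measures are nonnegative, and $|\mu|$ is the total mass of $\mu$. We write
$$\ell=\log n,\qquad \overline F{}^+_t(u)=F_t((u,\infty)),\qquad \overline F{}^-_t(u)=F_t((-\infty,-u)).$$

**Assumption 1.** There are progressively measurable processes $a^+_t,a^-_t$, whose values are finite measures on $[0,2]$, such that
$$A=\int_0^1(a^+_t+a^-_t)\,dt$$
is nonzero and $\beta_1=\max\operatorname{supp}A$ lies in a nonrandom compact subinterval of $(0,2)$. There are constants $K_p$ and stopping times $\tau_p$, with $\mathbb P(\tau_p\le1)\to0$ as $p\to\infty$, such that for $t<\tau_p$ and $0<u\le1$,
$$|b_t|+c_t+|a_t^\pm|\le K_p,\qquad \Big|\overline F{}^\pm_t(u)-\int u^{-\beta}a^\pm_t(d\beta)\Big|\le K_p\,u^{-\beta_1/2}. \tag{2}$$

**Definition 1.** The random measure $A$ is the *BG spectrum* of $X$, and $\beta_1$ is its *leading index*. We put $G(x)=A((x,2])$.

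The variable $\beta_1$ is the BG index of the path. The part of $A$ on $[0,\beta_1/2]$ is of the same order as the remainder in (2), and is treated as a nuisance.

The sharp results need some regularity in time. Let $\|\mu-\mu'\|$ be the supremum of $\int h\,d(\mu-\mu')$ over all $1$-Lipschitz $h$ with $|h|\le1$.

**Assumption 2.** For $0\le s\le t\le1$,
$$\mathbb E\big[(|c_t-c_s|^2+\|a^\pm_t-a^\pm_s\|^2)1_{\{t<\tau_p\}}\big]\le K_p(t-s).$$

This allows leverage, and common jumps of $X$ and its characteristics. In the examples, $b_t$ is locally bounded, and $c_t$ and the other coefficients are Itô semimartingales with locally bounded characteristics. Both assumptions then hold.

**Example 1.** The jump part of $X$ is $\sum_{i\le j}\int H^i\,dY^i$, where the $Y^i$ are independent stable or exponentially tempered stable processes and the $|H^i|$ are locally bounded away from $0$. The atoms of $A$ are the successive BG indices in (1), and their masses are the integrated intensities.

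**Example 2.** The process is stable-like, with a random index $\beta(t)$ in a compact subset of $(0,2)$. Thus $a_t^\pm=h_t^\pm\delta_{\beta(t)}$ with $h_t^\pm>0$, and $A$ is a weighted occupation measure of $\beta(\cdot)$.

For $r/2<\beta\le r$, set
$$\omega_r(\beta)=\sqrt{\beta(r-\beta)},\qquad R_r(\beta)=\frac1{|\omega_r'(\beta)|}=\frac{\omega_r(\beta)}{\beta-r/2}.$$
For a continuous $g\ge0$ on $[0,2]$ that vanishes on a neighborhood of $[0,\beta_1/2]$, set
$$C_g(A)=\pi\int g\,R_{\beta_1}\,dA. \tag{3}$$

**Definition 2.** The spectrum is *$\theta$-separated* at stage $n$ if its restriction to $(\beta_1/2,2]$ is $\sum_{i=1}^jA^i\delta_{\beta_i}$, where $\beta_1>\dots>\beta_j$ and
$$\omega_{\beta_1}(\beta_{i+1})-\omega_{\beta_1}(\beta_i)\ge\frac{4\pi\theta}{\ell},\qquad A^i\ge\ell^{-2}.$$
The number $j$ is not specified. Necessarily $j\le1+\beta_1\ell/(8\pi\theta)$.

**Remark 1.** To make the results uniform, we allow the model to depend on $n$. The constants and the compact interval in the assumptions must then be independent of $n$, and $\mathbb P(\tau_p\le1)\to0$ must hold uniformly in $n$. We also require
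$$\log A([\beta_1-\delta,\beta_1])=o_P(\ell)\qquad\text{for every }\delta>0. \tag{4}$$
For a fixed process, (4) is automatic.

## 3. Limits to identification in the Lévy case

Fix $\sigma>0$ and $r\in(0,2)$. For a finitely supported measure $A$ on $(r/2,r]$, consider the symmetric Lévy process with Gaussian variance $\sigma^2$ and
$$F([-u,u]^c)=\int u^{-\beta}A(d\beta),\qquad u>0.$$
It is a Brownian motion plus finitely many independent stable processes. Let $P^n_A$ be the law of its $n$ observed increments.

We consider sequences $A_n,A_n'$ of such measures with the following properties:
$$\begin{gathered}\text{their total masses are bounded, and their leading indices}\\ \text{are }r-O(\ell^{-2})\text{ and carry mass at least }1/(K\ell).\end{gathered} \tag{5}$$
These sequences of models satisfy Assumptions 1 and 2 in the sense of Remark 1. We call them *indistinguishable* if, in addition, $\|P^n_{A_n}-P^n_{A'_n}\|_{TV}\to0$.

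**Theorem 1.**

(i) *Let $0<\theta<1$ and $d=4\pi\theta/\ell$. Let $A$ be a finite measure with compact support in $(r/2,r]$ and $A(\{r\})>0$. There are indistinguishable $A_n,A_n'$, both converging weakly to $A$, which are carried by $\{\omega_r\in d\mathbb Z\}$ and $\{\omega_r\in d(\mathbb Z+\frac12)\}$ respectively. For every $g$ as in (3), their tail functions satisfy*
$$\ell\int_0^2g(x)\,|G_n(x)-G_n'(x)|\,dx\to2\theta\,C_g(A). \tag{6}$$

(ii) *Let $\theta\ge1$ and $\varepsilon>0$. There are indistinguishable $\theta$-separated $A_n,A'_n$, with the same number $r\ell/(8\pi\theta)+O(1)$ of indices, such that for large $n$ and all $i$,*
$$|\beta_i-\beta_i'|\ge n^{-(1-1/\theta)(2\beta_i-\beta_1)/4-\varepsilon},$$
*while $\max_i|\beta_i-\beta_i'|\to0$.*

(iii) *There are indistinguishable $A_n,A_n'$ whose leading indices carry masses bounded away from $0$ and satisfy $|\beta_1-\beta_1'|\ge1/(K\ell^2)$.*

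The volatility is the same under both hypotheses, and there is no remainder in (2). The obstruction therefore lies in the spectrum itself.

## 4. Discretely observed semimartingales: Estimating the spectrum

Choose $\rho>0$ and an integer $m\ge1$. In this section and the next we suppose that one of the following holds:

* Assumptions 1 and 2 hold, $\rho<1/2$, and $(m+1)(1-2\rho)\ge1$.
* Assumption 1 holds, $\rho\le1/4$, and $m=1$.

Put $L=\rho\ell$. Let $f$ be an even $C^\infty$ function, nondecreasing on $\mathbb R_+$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Following Bull (2016), we combine smoothed counts over several time scales:
$$U_n(u)=\sum_{i=0}^{n-m}\sum_{k=1}^mw_k\,f\Big(\frac{X_{(i+k)\Delta}-X_{i\Delta}}u\Big),\qquad w_k=\frac{(-1)^{k+1}}k\binom mk .$$
The value predicted by a spectrum $\mu$ is
$$S_\mu(u)=\int\kappa(\beta)u^{-\beta}\mu(d\beta),\qquad \kappa(\beta)=\int_{1/2}^1f'(x)x^{-\beta}dx .$$

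**Step 1.** Compute the preliminary estimator $\widetilde\beta_n=L^{-1}\log(1\vee U_n(e^{-L}))$.

**Step 2.** Let $\widehat A_n$ be a measurable minimizer, among measures $\mu$ on $[0,2]$ with $|\mu|\le\ell$, of
$$\int_0^L\big|U_n(e^{-s})-S_\mu(e^{-s})\big|\,e^{-s\widetilde\beta_n/2}\,ds. \tag{7}$$

The contrast is convex and weakly continuous on a weakly compact set, so such a minimizer exists. Any choice will do.

Let $\mathcal B(\Lambda)$ be the set of entire functions with $|h(z)|\le e^{\Lambda|\operatorname{Im}z|}$. It contains $z\mapsto e^{ivz}$ for all real $|v|\le\Lambda$.

**Theorem 2.** *Let $\chi$ be a $C^\infty$ function with compact support in $(1/2,1)$, and let $0<\rho'<\rho$. For every $N$,*
$$\sup_{\beta_1\le r\le3}\ \sup_{h\in\mathcal B(\rho'\ell)}\Big|\int\chi(\beta/r)\,h(\omega_r(\beta))\,(\widehat A_n-A)(d\beta)\Big|=o_P(\ell^{-N}). \tag{8}$$
*Moreover $\widehat A_n([\beta_1+\delta,2])\to0$ in probability for every $\delta>0$.*

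Taking $h=1$ and $r$ slightly larger than $\beta_1$ shows that $\widehat A_n$ is consistent for $A$ on $(\beta_1/2,2]$. Thus the whole spectrum above the boundary is identifiable, even when the characteristics have no regularity in time.

To reach the optimal constant we smooth $\widehat A_n$, using a classical extremal function [see Vaaler (1985)]. There is an entire function $\Phi$ of exponential type $1$, real and bounded on $\mathbb R$, such that
$$\int_{\mathbb R}|\Phi(x)-1_{\{x>0\}}|\,dx=\frac\pi2. \tag{9}$$
Choose $0<\rho'<\rho$ and a small $\delta>0$. Take $\chi$ as in Theorem 2, with $0\le\chi\le1$ and $\chi=1$ on $[\frac12+\delta,1-\frac\delta3]$. Put $\hat r=(1+\delta)\widetilde\beta_n$ and
$$\widehat G_n(x)=\int\Phi\big(\rho'\ell\,(\omega_{\hat r}(x)-\omega_{\hat r}(\beta))\big)\,\chi(\beta/\hat r)\,\widehat A_n(d\beta) \tag{10}$$
for $\hat r/2<x<\hat r$. Elsewhere put $\widehat G_n(x)=0$.

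**Theorem 3.** *Let $g\ge0$ be continuous on $[0,2]$, and let $\eta,\varepsilon>0$. Suppose that $\delta$ is small enough, depending only on $g,\eta,\varepsilon,\rho'$. On the event that $g$ vanishes on $[0,(\frac12+\eta)\beta_1]$,*
$$\ell\int_0^2g(x)\,|\widehat G_n(x)-G(x)|\,dx\le\frac{C_g(A)}{2\rho'}+\varepsilon|A|+o_P(1).$$

## 5. Discretely observed semimartingales: Estimating the indices

When the spectrum is discrete, the same measure $\widehat A_n$ is far more accurate. Take the union of all open intervals of length $\ell^{-3}$ whose $\widehat A_n$-mass is at least $\ell^{-3}$. Let $I_1,I_2,\dots$ be its connected components, from right to left, and set
$$\widehat A{}^i_n=\widehat A_n(I_i),\qquad \widehat\beta{}^n_i=\frac1{\widehat A{}^i_n}\int_{I_i}\beta\,\widehat A_n(d\beta).$$

**Theorem 4.** *Let $\theta>1/(2\rho)$ and $\eta,\varepsilon>0$. Suppose that $A$ is $\theta$-separated with probability tending to $1$. Then the following holds with probability tending to $1$. Every component that meets $[\beta_1/2+\eta,2]$ contains exactly one index. For all $i$ such that $\beta_i\ge\beta_1/2+\eta$, the component $I_i$ exists and*
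$$|\widehat\beta{}^n_i-\beta_i|+|\widehat A{}^i_n-A^i|\le n^{-(\rho-1/(2\theta))(\beta_i-\beta_1/2)+\varepsilon}.$$

**Remark 2.** The estimators do not depend on $\theta$. A fixed process with finitely many indices above $\beta_1/2$ satisfies the hypothesis for every $\theta$, even if the indices and their number are random. Its errors are therefore $O_P(n^{-\rho(\beta_i-\beta_1/2)+\varepsilon})$. Under Assumption 2, this is arbitrarily close to the parametric exponent. Ignorance of the number of indices and of their separation thus costs nothing in the exponent.

Finally, we drop all conditions on the indices below $\beta_1$. For $z>0$, let
$$\overline\beta_n(z)=\sup\{x:\widehat A_n([x,2])\ge z\},$$
with the value $0$ if the set is empty.

**Theorem 5.** *Suppose that $1/C\le A(\{\beta_1\})\le|A|\le C$ for a constant $C$. If $z$ is small enough, depending only on $C$, there is a constant $M$ such that*
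$$\mathbb P\big(|\overline\beta_n(z)-\beta_1|\le M\ell^{-2}\big)\to1 .$$

## 6. Optimality

### 6.1. Matching the bounds

Say that an error bound is *attainable* over a class of models if one sequence of estimators satisfies it, with probability tending to $1$, along every sequence of models in the class that satisfies Assumptions 1 and 2 in the sense of Remark 1.

**Theorem 6.**

(a) *The conclusion (8) is attainable for every $\rho'<1/2$. If $\rho'>1/2$ and $\chi\ne0$, no estimator makes its left side tend to $0$ along every such sequence.*

(b) *Let $A$ and $g$ be as in Theorem 1(i). Consider the sequences of models whose spectra converge weakly to $A$ and whose leading indices converge to $r$. The infimum of the constants $C$ for which the bound $C/\log n$ on the $L^1(g(x)dx)$ error for $G$ is attainable equals $C_g(A)$.*

(c) *Let $\gamma_i=(1-1/\theta)^+(2\beta_i-\beta_1)/4$ and $\eta,\varepsilon>0$. Over $\theta$-separated spectra, the error $n^{-\gamma_i+\varepsilon}$ is attainable simultaneously for all $\beta_i\ge\beta_1/2+\eta$. The error $n^{-\gamma_i-\varepsilon}$ is not attainable, even for a single index.*

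(d) *Over the class in Theorem 5, with $C$ large enough, the error $M\ell^{-2}$ for $\beta_1$ is attainable for large $M$ and not for small $M$.*

In (d), the compact interval of Assumption 1 is fixed and has nonempty interior.

*Proof.* The positive statements follow from Theorems 2–5 by taking $\rho$ and $\rho'$ close to $1/2$. For (b), note that $C_g$ converges to $C_g(A)$ along the sequences considered.

If two sequences of models are indistinguishable, then under one of them any estimator errs by at least half the distance between the two targets, with probability at least $\frac12-o(1)$. The negative statements in (b), (c) and (d) therefore follow from Theorem 1(i), (ii) and (iii). In (b) we let $\theta\uparrow1$. In (c) with $\theta<1$, we use the fact that a $1$-separated spectrum is $\theta$-separated.

For (a), apply Theorem 1(i) with $\theta=1/(2\rho')$ and with $\int\chi(\beta/r)A(d\beta)\ne0$. The function $\cos(\rho'\ell\,\omega_r)$ equals $1$ on the support of $A_n$ and $-1$ on that of $A_n'$. ∎

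### 6.2. Comparison of rates

Theorem 6 identifies two losses that a model with a fixed number of separated indices does not show.

First, the polynomial rates known for $\beta_1$ depend on prior information about the indices below it. In the class of Theorem 5, only $(\log n)^{-2}$ is possible.

Second, the number of indices that fit into $(\beta_1/2,\beta_1]$ at the critical spacing is asymptotically
$$\frac{\beta_1}{8\pi}\log n .$$
To first order, making room for one more index multiplies the required sample size by $e^{8\pi/\beta_1}$, which always exceeds $2.8\times10^5$. This quantifies the observation of Aït-Sahalia and Jacod (2012) that few indices are within practical reach.

The resolution is not uniform. Near an interior point $\beta$, the critical spacing is $4\pi R_{\beta_1}(\beta)/\log n$. It diverges at $\beta_1/2$, and it shrinks to the order $(\log n)^{-2}$ at $\beta_1$.

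## 7. Conclusions

The boundary $\beta_1/2$ says which indices can eventually be identified. The cutoff $\frac12\log n$ in the variable $\sqrt{\beta(\beta_1-\beta)}$ says how much of them can be identified from $n$ observations. It applies equally to finite, continuous and randomly varying spectra.

Some questions are not settled here. The polynomial rates are determined only up to a factor $n^\varepsilon$, and we prove no central limit theorem. The lower bounds use a Brownian component and a number of indices that grows with $n$, so smaller models may allow finer resolution. The cutoff for pure-jump processes, or under microstructure noise, is not determined.

## Appendix: Proofs

The letter $K$ denotes a positive constant that may change from line to line and never depends on $n$. We always take $n$ large. We write $\hat h(v)=\int h(x)e^{-ivx}dx$ and $\operatorname{sinc}z=(\sin z)/z$, so that
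$$|\operatorname{sinc}z|\le e^{|\operatorname{Im}z|}\min(1,1/|z|).$$
"Type" means exponential type. We use two classical facts about an entire function $h$ of type at most $\Lambda$. If $h$ is integrable on $\mathbb R$, then $\hat h$ vanishes outside $[-\Lambda,\Lambda]$ (Paley–Wiener). If $|h|\le M$ on $\mathbb R$, then $|h(z)|\le Me^{\Lambda|\operatorname{Im}z|}$ (Phragmén–Lindelöf).

## A. Proof of Theorem 1

Put $\alpha=r/2$. An increment of the Lévy process with spectrum $A$ has characteristic function $e^{-\Delta\psi_A}$, where
$$\psi_A(\xi)=\frac{\sigma^2\xi^2}2+\int\phi(\beta)|\xi|^\beta A(d\beta),\qquad \phi(\beta)=\beta\int_0^\infty\frac{1-\cos x}{x^{1+\beta}}\,dx .$$
The function $\phi$ is smooth and positive on $[\alpha,r]$.

**Lemma 1.** *Let $A_n,A_n'$ satisfy (5), and put*
$$E(s)=\int e^{s(\beta-\alpha)}\phi(\beta)\,(A_n'-A_n)(d\beta).$$
*Suppose that for some $\varepsilon>0$, with $L'=(\frac12+\varepsilon)\ell$,*
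$$\sup_{-\infty<s\le L'}|E^{(p)}(s)|\le K\ell^{-2},\qquad p=0,1,2. \tag{11}$$
*Then $A_n$ and $A_n'$ are indistinguishable.*

*Proof.* Let $p_0,p_1$ be the densities of an increment under $A_n,A_n'$.

(1) The difference $\delta(\xi)=\psi_{A'_n}(\xi)-\psi_{A_n}(\xi)$ equals $|\xi|^\alpha E(\log|\xi|)$. For $p\le2$, therefore, $|\xi^p\delta^{(p)}(\xi)|$ is at most $K\ell^{-2}|\xi|^\alpha$ when $0<|\xi|\le n^{1/2+\varepsilon}$. For larger $|\xi|$ it is at most $K|\xi|^r$.

With $\psi_v=\psi_{A_n}+v\delta$, the Fourier transform of $p_1-p_0$ is
$$D=-\Delta\,\delta\int_0^1e^{-\Delta\psi_v}dv .$$
Since $|\xi^p\psi_v^{(p)}|\le2\psi_v$, we have $|\xi^p\partial_\xi^pe^{-\Delta\psi_v}|\le Ke^{-\Delta\sigma^2\xi^2/4}$. Hence, for all $\xi\neq0$,
$$|D^{(p)}(\xi)|\le K\ell^{-2}\Delta\,|\xi|^{\alpha-p}e^{-\Delta\sigma^2\xi^2/8},\qquad p\le2 .$$

Fourier inversion gives $|p_1-p_0|\le K\ell^{-2}\Delta^{1-(1+\alpha)/2}$. Alternatively, split the inversion integral at $|\xi|=1/|x|$ and integrate the outer part by parts twice. Since $\alpha<1$, every term is at most $K\ell^{-2}\Delta|x|^{-1-\alpha}$. Thus
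$$|p_1(x)-p_0(x)|\le K\ell^{-2}\Delta\,(|x|+\sqrt\Delta)^{-1-\alpha}. \tag{12}$$

(2) Let $0\le x\le1$ and $I=[x+\sqrt\Delta,x+2\sqrt\Delta]$. Under $A_n$ we have $\Delta F(I)\le K\Delta^{1-r/2}$, and (5) gives
$$F(I)\ge(K\ell)^{-1}\sqrt\Delta\,(x+\sqrt\Delta)^{-1-r}.$$
With probability at least $\Delta F(I)/2$, exactly one jump in $[0,\Delta]$ has its size in $I\cup(-I)$, and this size is in $I$.

The remaining jump part $Z$ is independent of these jumps and of the Brownian part. The logarithm of the characteristic function of $Z/\sqrt\Delta$ at $v$ is $O(\Delta^{1-r/2}(1+|v|^r))$. So $\mathbb P(|Z|\le\sqrt\Delta)\to1$, uniformly in $x$. The Brownian increment has density at least $1/(K\sqrt\Delta)$ on $[-3\sqrt\Delta,3\sqrt\Delta]$. Using symmetry, we get
$$p_0(x)\ge(K\ell)^{-1}\Delta\,(|x|+\sqrt\Delta)^{-1-r},\qquad |x|\le1. \tag{13}$$

(3) By (12) and (13),
$$\int(\sqrt{p_1}-\sqrt{p_0})^2\le\int_{|x|\le1}\frac{(p_1-p_0)^2}{p_0}+\int_{|x|>1}|p_1-p_0|\le K\Delta\ell^{-2}.$$
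The squared Hellinger distance between the two samples is therefore at most $K\ell^{-2}$. ∎

*Proof of Theorem 1.* (1) *Notation.* For $|y|<\alpha$, let $\lambda(y)=\sqrt{\alpha^2-y^2}$ and $\beta(y)=\alpha+\lambda(y)$, so that $\omega_r(\beta(y))=|y|$. For $s\ge0$,
$$\lambda^pe^{s\lambda}=2H_{p,s}(y)-(-\lambda)^pe^{-s\lambda},\qquad H_{p,s}(y)=\partial_s^p\cosh\big(s\sqrt{\alpha^2-y^2}\big). \tag{14}$$
The function $H_{p,s}$ is entire, of type at most $s$. For real $|y|\ge\alpha$ it equals $\partial_s^p\cos(s\sqrt{y^2-\alpha^2})$, and so is bounded by $|y|^p$.

For $d>0$, put $\Lambda=2\pi/d$. Poisson's formula for a Schwartz function $h$ reads
$$d\sum_{y\in x+d\mathbb Z}h(y)=\sum_{k\in\mathbb Z}\hat h(k\Lambda)e^{ik\Lambda x}. \tag{15}$$
If $h$ is entire of type less than $\Lambda$, the right side is $\int h$.

Fix an even Schwartz probability density $q_0$ that is positive on $[-2,2]$, with $\hat q_0$ supported in $[-1,1]$. One may normalize the square of the Fourier transform of an even nonnegative bump function on $[-\frac12,\frac12]$.

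(2) *Interlacing spectra.* Let $A$ be as in (i). Suppose that
$$\ell^{1/3}\le B\le\pi/d,\qquad L'+B<\Lambda\le K\ell .$$
Define the even function
$$q(y)=\frac B2\int\big[q_0(B(y-\omega_r(\beta)))+q_0(B(y+\omega_r(\beta)))\big]\phi(\beta)\,A(d\beta),$$
and the measure
$$A_n=d\sum_{y\in d\mathbb Z,\ |y|<\alpha}\frac{q(y)}{\phi(\beta(y))}\,\delta_{\beta(y)} .$$
Define $A_n'$ in the same way with $d(\mathbb Z+\frac12)$. The total masses are bounded, by (15). The leading indices are $r$ and $\beta(d/2)=r-d^2/(8\alpha)+O(d^4)$. Each carries mass at least $Bd/K$, since $A(\{r\})>0$. So (5) holds.

Let $Th$ be $d$ times the sum of $h$ over $d(\mathbb Z+\frac12)$, minus $d$ times its sum over $d\mathbb Z$. Then
$$E^{(p)}(s)=T\big(q\lambda^pe^{s\lambda}1_{(-\alpha,\alpha)}\big).$$
Let $\zeta$ be a smooth function with values in $[0,1]$ and compact support in $(-\alpha,\alpha)$, equal to $1$ near $\pm\omega_r(\operatorname{supp}A)$. Since $B\ge\ell^{1/3}$, for every $N$,
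$$d\sum_{y\in(d/2)\mathbb Z}(1-\zeta(y))(1+y^2)q(y)=O(\ell^{-N}). \tag{16}$$

Suppose first that $s\le0$. Each derivative of $h=\zeta\lambda^pe^{s\lambda}$ is bounded uniformly in $s$. Also, $\hat q$ is bounded and supported in $[-B,B]$. Hence $|\widehat{qh}(v)|\le K_N(|v|-B)^{-N}$ for $|v|\ge\Lambda$. By (15) and (16), $E^{(p)}(s)=O(\ell^{-N})$ uniformly in $s\le0$.

For $0\le s\le L'$ we use (14). Its second term has just been treated. For the first, $qH_{p,s}$ has type at most $L'+B<\Lambda$, so $T(qH_{p,s})=0$. The lattice points with $|y|\ge\alpha$ contribute $O(\ell^{-N})$ to this sum, by (16). Thus (11) holds, and $A_n,A'_n$ are indistinguishable.

(3) *Proof of (iii).* Apply step (2) with $A=\delta_r$, $B=\ell$, $d=\pi/\ell$ and $\varepsilon=1/4$.

(4) *Proof of (i).* Apply step (2) with $B=\ell^{1/3}$, $d=4\pi\theta/\ell$ and $\frac12+\varepsilon<\frac1{2\theta}$. By (15), the weights $dB\,q_0(B(y-y_0))$ sum to $1$ over either lattice. They concentrate at $y_0$, uniformly in $y_0$. Hence $A_n$ and $A_n'$ converge weakly to $A$.

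Put $h(y)=q(y)/\phi(\beta(y))$ and $h_i=h(id/2)$. If $kd/2<y<(k+1)d/2$, then
$$\frac{G_n(\beta(y))-G_n'(\beta(y))}d=h_0+2\sum_{i=1}^k(-1)^ih_i=(-1)^kh_k+\sum_{i=0}^{k-1}(-1)^i(h_i-h_{i+1}).$$
On a compact subinterval of $(-\alpha,\alpha)$ we have $\sup|h'|+\int|h''|\le KB^2$. Grouping the terms of the last sum in pairs shows that it is $O(dB^2)=o(1)$. Likewise $h_k=h(y)+o(1)$. Changing variables, and recalling that $q$ is even, we obtain
$$\int g\,|G_n-G_n'|\,dx=d\int_0^\alpha(gR_r)(\beta(y))\,h(y)\,dy+o(d)=\frac d2\int gR_r\,dA+o(d).$$
This is (6).

(5) *The construction for (ii).* Let $J=\lfloor\alpha\ell/(4\pi\theta)\rfloor-1$ and $d=\alpha/J$. Then
$$d\ge\frac{4\pi\theta}\ell+\frac1{K\ell^2},\qquad \Lambda=\frac\ell{2\theta}+O(1).$$
Put $t=L'-\Lambda+2$, so that $t\ge\varepsilon\ell/2$. Fix an integer $P$, independent of $n$, with $Pt\ge L'$. Let $v(y)=ye^{-t\lambda(y)}$.

On $|y|\le\alpha-d/4$ we have $\lambda\ge1/(K\sqrt\ell)$. On this set, the derivatives of order at most $P+2$ of $\lambda$, of $v$, and of $e^{s\lambda}$ for any $s\le0$, are bounded by $\ell^K$.

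Let $z_n=\ell^{-M}$ with $M$ large; the constants $K$ below do not depend on $M$. For $0\le z\le z_n$, the map $y\mapsto y+zv(y)$ has a smooth odd inverse $y_z$ on $|x|\le\alpha-d/3$. It satisfies $|y_z(x)-x|\le z$ and $\frac12\le y_z'\le2$, and its derivatives of order at most $P+1$ are bounded by $\ell^K$.

Let $\mathcal X=d(\mathbb Z+\frac12)\cap(-\alpha,\alpha)$ and
$$A^{(z)}=d\sum_{x\in\mathcal X}\frac{q_0(y_z(x))\,y_z'(x)}{\phi(\beta(y_z(x)))}\,\delta_{\beta(y_z(x))},\qquad A_n=A^{(0)},\quad A_n'=A^{(z_n)}.$$
Both measures have $J$ atoms, with masses of order $1/\ell$, and they satisfy (5). Their gaps in the variable $\omega_r$ are at least $d-2z_n\ge4\pi\theta/\ell$. Since $R_r$ increases with $r$ and $\beta_1\le r$, their gaps in the variable $\omega_{\beta_1}$ are no smaller. So both are $\theta$-separated.

We have $y_z(x)-x=-zv(y_z(x))$, $|x|\ge d/2$ on $\mathcal X$, and $|\beta'(y)|\ge|y|$. The index $\beta_i=\beta(x)$ therefore moves by at least $\ell^{-M-K}e^{-t\lambda(x)}$, and by at most $\ell^{K-M}$. Since $\lambda(x)\le\min(\alpha,\beta_i-\beta_1/2)$,
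$$t\lambda(x)\le\Big[\Big(1-\frac1\theta\Big)\frac{2\beta_i-\beta_1}4+\varepsilon\alpha\Big]\ell+K .$$
As $\alpha<1$, this gives the distances claimed in (ii).

(6) *Indistinguishability in (ii).* Fix $p\le2$ and $s\le L'$. Put $Q=q_0\lambda^pe^{s\lambda}$ and
$$V(z)=d\sum_{x\in\mathcal X}Q(y_z(x))\,y_z'(x),$$
so that $E^{(p)}(s)=V(z_n)-V(0)$. The summand is the $x$-derivative of a primitive of $Q$ evaluated at $y_z$, and $\partial_zy_z=-v(y_z)y_z'$. By induction,
$$\partial_z^i\big[Q(y_z)y_z'\big]=(-\partial_x)^i\big[(Qv^i)(y_z)\,y_z'\big],\qquad Qv^i=q_0\,y^i\lambda^pe^{(s-it)\lambda}.$$
Because $s-Pt\le0$, we get $|V^{(P)}(z)|\le\ell^K$ on $[0,z_n]$.

For $1\le i<P$, put $s'=s-it\le\Lambda-2$. Then
$$V^{(i)}(0)=(-1)^id\sum_{x\in\mathcal X}\partial_x^i\big[q_0\,x^i\lambda^pe^{s'\lambda}\big].$$
If $s'\le0$, this is at most $\ell^K$ in absolute value. If $s'>0$, replace $\lambda^pe^{s'\lambda}$ by $2H_{p,s'}$, using (14), and then extend the sum to all of $d(\mathbb Z+\frac12)$. Each operation changes the sum by at most $\ell^K$. For the second, note that the added points satisfy $|x|\ge\alpha+d/2$, where the derivatives of $H_{p,s'}$ are bounded by $\ell^K(1+|x|)^K$, and that $q_0$ is a Schwartz function.

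The function $q_0x^iH_{p,s'}$ has type at most $\Lambda-1$. By (15), the extended sum is the integral of a derivative, and so it vanishes. Thus $|V^{(i)}(0)|\le\ell^K$ in both cases.

Taylor's formula gives $|E^{(p)}(s)|\le\ell^{K-M}$. For $M$ large this is (11), and Lemma 1 completes the proof. ∎

## B. Comparing the counts with the spectrum

**Proposition 1.** *Under the conditions of Section 4, fix $p$ and a nonrandom $r\in(0,2)$. For $n^{-\rho}\le u\le1$,*
$$\mathbb E\big[|U_n(u)-S_A(u)|\,1_{\{\beta_1\le r,\ \tau_p>1\}}\big]\le Ku^{-r/2}.$$

*Proof.* (1) *Localization.* Call a time $t$ bad if $a_t^++a_t^-$ charges $(r,2]$, or if the second bound in (2) fails with $r$ in place of $\beta_1$. Let $\tau$ be the minimum of $\tau_p$ and the infimum of those $t$ for which the bad times in $[0,t]$ have positive Lebesgue measure. This is a stopping time, and $\tau>1$ on $\{\beta_1\le r,\tau_p>1\}$.

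We stop $X$ at $\tau$ and multiply $b_t,c_t,F_t,a_t^\pm$ by $1_{\{t<\tau\}}$. It suffices to prove the bound, without the indicator, for the stopped model. For almost all $t$, the measures $a_t^\pm$ are now carried by $[0,r]$, the remainder in (2) is at most $Ku^{-r/2}$, and $\overline F{}_t^\pm(u)\le Ku^{-r}$.

Under Assumption 2, the $a_t^\pm$ are right-continuous in probability. They are therefore almost surely carried by $[0,r]$ at each fixed $t<1$. Moreover, for $i\Delta\le t\le(i+m)\Delta$,
$$\mathbb E\big[|c_t-c_{i\Delta}|^2+\|a_t^\pm-a_{i\Delta}^\pm\|^2\big]\le\delta_i^2:=K\big(\Delta+\mathbb P(i\Delta<\tau\le(i+m)\Delta)\big).$$
Since $\sum_i\delta_i^2\le K$, we have
$$\Delta\sum_i\delta_i\le K\sqrt\Delta\le Ku. \tag{17}$$

(2) *A tail bound.* Let $Y_s=X_{i\Delta+s}-X_{i\Delta}$. For $s\le m\Delta$,
$$\mathbb P(|Y_s|>u/4)\le K\Delta u^{-r}. \tag{18}$$
Indeed, a jump larger than $u$ occurs with probability at most $K\Delta u^{-r}$. The compensated smaller jumps have variance at most $K\Delta u^{2-r}$, and Chebyshev's inequality applies. The drift, including the change of truncation, is at most $K\Delta/u=o(u)$. The continuous martingale part exceeds $u/12$ with probability at most $2e^{-u^2/(K\Delta)}\le K\Delta$.

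Put $f_u=f(\cdot/u)$ and $\zeta_i=\sum_kw_kf_u(Y_{k\Delta})$. By (18), $\mathbb E\zeta_i^2\le K\Delta u^{-r}$. The variables $\zeta_i-\mathbb E(\zeta_i\mid\mathcal F_{i\Delta})$ are uncorrelated at lags $m$ and above. Their sum thus has $L^2$ norm at most $Ku^{-r/2}$. It remains to study the conditional expectations.

(3) *Freezing the characteristics.* In this step and the next, Assumption 2 holds. Let $\mathcal L_t$ be the generator associated with $(b_t,c_t,F_t)$. By Fubini's theorem, its jump part, applied to $h$ at $y$, is
$$\sum_\pm\pm\Big[\int_0^1(h'(y\pm v)-h'(y))\overline F{}^\pm_t(v)\,dv+\int_1^\infty h'(y\pm v)\overline F{}_t^\pm(v)\,dv+h'(y)\overline F{}_t^\pm(1)\Big]. \tag{19}$$

Let $\mathcal L$ and $(P_s)$ be the generator and semigroup of the Lévy process with drift $0$, Gaussian variance $c_{i\Delta}$, and jump tails $1_{\{v<1\}}\int v^{-\beta}a^\pm_{i\Delta}(d\beta)$. They are $\mathcal F_{i\Delta}$-measurable, and this Lévy process also satisfies (18). With $h_s=P_{k\Delta-s}f_u$, Itô's formula gives
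$$\mathbb E(f_u(Y_{k\Delta})\mid\mathcal F_{i\Delta})-P_{k\Delta}f_u(0)=\mathbb E\Big(\int_0^{k\Delta}(\mathcal L_{i\Delta+s}-\mathcal L)h_s(Y_s)\,ds\ \Big|\ \mathcal F_{i\Delta}\Big). \tag{20}$$

We have $\|h_s'\|_1\le2$ and $\|h_s^{(l)}\|_\infty\le Ku^{-l}$. The derivatives of $f_u$ vanish on $[-u/2,u/2]$. Hence Jensen's inequality and (18), for both processes, give
$$\mathbb E|h_s'(Y_s)|\le K\Delta u^{-1-r},\qquad \mathbb E|h_s''(Y_s)|^2\le K\Delta u^{-4-r}.$$
Using (19), $\sqrt\Delta\le u$ and $r<2$, we split $\mathbb E|(\mathcal L_{i\Delta+s}-\mathcal L)h_s(Y_s)|$ into five contributions.

* The diffusion term is at most $K\delta_i\sqrt\Delta\,u^{-2-r/2}\le K\delta_iu^{-1-r/2}$, by the Cauchy–Schwarz inequality.
* Bounded multiples of $h_s'(Y_s)$ contribute at most $K\Delta u^{-1-r}\le Ku^{-r/2}$. They come from the drift, the last term of (19), and the remainder in (2).
* The integrals over $(1,\infty)$ are bounded by $K$.
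* What is left of the remainder in (2) contributes at most $K\sup_y\int_0^1|h_s'(y\pm v)|v^{-r/2}dv\le Ku^{-r/2}$, as one sees by splitting the integral at $v=u$.
* On $[0,r]$, the function $\beta\mapsto v^{-\beta}$ and its derivative are bounded by $v^{-r}\log(e/v)$. Also $|h_s'(y\pm v)-h_s'(y)|\le Ku^{-1}(v/u)^{r/2}$. So the change in $a^\pm$ contributes at most
$$K\delta_iu^{-1-r/2}\int_0^1v^{-r/2}\log(e/v)\,dv\le K\delta_iu^{-1-r/2}.$$

The $L^1$ norm of (20) is therefore at most $K\Delta u^{-r/2}(1+\delta_i/u)$. By (17), the sum over $i$ is at most $Ku^{-r/2}$.

(4) *Cancellation of the bias.* The operator $\mathcal L$ commutes with differentiation, so $\|\mathcal L^{m+1}f_u\|_\infty\le Ku^{-2m-2}$. For $1\le l\le m$ we have $\sum_kw_kk^l=1_{\{l=1\}}$, and $f_u(0)=0$. Taylor's formula gives
$$\sum_kw_kP_{k\Delta}f_u(0)=\Delta\,\mathcal Lf_u(0)+O\big((\Delta/u^2)^{m+1}\big)=\Delta\,S_{a^+_{i\Delta}+a^-_{i\Delta}}(u)+O(\Delta).$$
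The sum over $i$ is a Riemann sum for $S_A(u)$, up to $O(1)$. By (17), its error in $L^1$ is at most $Ku^{1-r}\log(e/u)\le Ku^{-r/2}$. This proves the proposition under Assumption 2.

(5) *The case $m=1$, $\rho\le1/4$.* For $|y|\le u/4$ we have $\mathcal L_tf_u(y)=\int f_u(y+x)F_t(dx)$. This differs from $F_t(f_u)=\int f_u\,dF_t$ by at most $K|y|u^{-1-r}$. For other $y$, the difference is at most $Ku^{-2}$. Since $\mathbb E(|Y_s|\wedge1)\le K\sqrt\Delta\le Ku^2$, (18) gives
$$\mathbb E|\mathcal L_{i\Delta+s}f_u(Y_s)-F_{i\Delta+s}(f_u)|\le Ku^{1-r}\le Ku^{-r/2}.$$
By Itô's formula, we may therefore replace $\mathbb E(\zeta_i\mid\mathcal F_{i\Delta})$ by the conditional expectation of $\int_{i\Delta}^{(i+1)\Delta}F_t(f_u)\,dt$. Removing the conditioning changes the sum by a martingale with variance at most $K\Delta u^{-2r}\le Ku^{-r}$. Finally, $\int_0^1F_t(f_u)\,dt=S_A(u)+O(u^{-r/2})$. ∎

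**Consequence for the estimator.** Apply Proposition 1 for all $r$ in a fine finite grid of the interval containing $\beta_1$, and then let $p$ be large. By Markov's inequality, for every $\varepsilon>0$,
$$e^{-L\beta_1/2}|U_n-S_A|(e^{-L})+\int_0^Le^{-s\beta_1/2}|U_n-S_A|(e^{-s})\,ds=O_P(n^\varepsilon).$$
By (4) and $|A|=O_P(1)$, we have $\log S_A(e^{-L})=L\beta_1+o_P(\ell)$. Hence $\widetilde\beta_n-\beta_1\to0$ in probability. The weight in (7) thus differs from $e^{-s\beta_1/2}$ by a factor $e^{o_P(\ell)}$.

With probability tending to $1$, $A$ is a competitor in (7). By the triangle inequality, there are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$, and a nonrandom term $o(\ell)$, such that on $\Omega_n$,
$$|A|\vee|\widehat A_n|\le\ell,\qquad \int_0^L\Big|\int e^{s(\beta-\beta_1/2)}\kappa(\beta)\,(\widehat A_n-A)(d\beta)\Big|\,ds\le e^{o(\ell)}. \tag{21}$$
From now on we argue on $\Omega_n$.

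## C. Proof of Theorems 2 and 3

For $r\in[\beta_1,3]$, write $\alpha=r/2$ and $\lambda=\beta-\alpha$. For $\beta>\alpha$, let $\omega=\sqrt{\alpha^2-\lambda^2}$. This equals $\omega_r(\beta)$ for $\beta\le r$. For $r<\beta\le2$ it is purely imaginary, with $|\omega|\le2$. Set
$$\kappa_r(\beta)=\kappa(\beta)\Big(\frac{\sinh(\lambda/2)}{\lambda/2}\Big)^2 .$$
This function is smooth, and it lies between $1$ and an absolute constant. All the remaining proofs rest on the following lemma.

**Lemma 2.** *Let $h$ be an even entire function of type at most $L-1$, with $|h(y)|\le M$ for real $|y|\ge\alpha$. Then, uniformly in $r$ and $h$,*
$$\Big|\int_{\beta>\alpha}h(\omega)\,\kappa_r\,d(\widehat A_n-A)\Big|\le Me^{o(\ell)}.$$

*Proof.* The function $H(\xi)=h(\sqrt{\alpha^2+\xi^2})\operatorname{sinc}^2(\xi/2)$ is entire, because $h$ is even. It has type at most $L$, and $\int_{\mathbb R}|H|\le2\pi M$. By the Paley–Wiener theorem, $H(\xi)=\int_{-L}^Lv(s)e^{is\xi}ds$ with $|v|\le M$. Taking $\xi=-i\lambda$ gives
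$$h(\omega)\,\kappa_r(\beta)=\kappa(\beta)\int_{-L}^Lv(s)e^{s\lambda}ds .$$
If $\lambda>0$, the integral over $[-L,0]$ is at most $ML$ in absolute value. If $\lambda\le0$, the same is true of the integral over $[0,L]$. Hence, for all $\beta\in[0,2]$,
$$\Big|h(\omega)\,\kappa_r(\beta)1_{\{\beta>\alpha\}}-\kappa(\beta)\int_0^Lv(s)e^{s\lambda}ds\Big|\le KML .$$
Integrate against $\widehat A_n-A$, and use (21) and $\alpha\ge\beta_1/2$. ∎

*Proof of Theorem 2.* (1) The function $h(z)=\cos^2((L-1)z/2)$ lies in $[0,1]$ on the real axis and is at least $e^{(L-1)|z|}/4$ on the imaginary axis. Since $A$ is carried by $[0,r]$, Lemma 2 gives
$$\int_{\beta>r}e^{L|\omega|}\,d\widehat A_n\le e^{o(\ell)}. \tag{22}$$
With $r=\beta_1$, this proves the last claim of the theorem.

(2) Define $k(y)=\chi(\beta/r)/\kappa_r(\beta)$ when $y=\omega_r(\beta)\in(0,\alpha)$, and $k=0$ elsewhere on $\mathbb R$. Uniformly in $r$, each derivative of $k$ is bounded, and $k$ is supported in $[\eta,\alpha-\eta]$ for some $\eta>0$.

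Write $\rho'=(1-3\varepsilon)\rho$ and $J=\lfloor\varepsilon\eta L/e\rfloor$, and put
$$\Psi(z)=\frac{\sin(\varepsilon Lz)}{\pi z}\,\operatorname{sinc}^J(ez/\eta),\qquad k_n(z)=\int\Psi(z-y)k(y)\,dy .$$
The function $k_n$ has type at most $2\varepsilon L$. If $\operatorname{Re}z$ is at distance at least $\eta$ from the support of $k$, then
$$|k_n(z)|\le KLe^{-J}e^{2\varepsilon L|\operatorname{Im}z|}. \tag{23}$$

Also $\hat\Psi(v)=\mathbb P(|v-S|\le\varepsilon L)$, where $S$ is a sum of $J$ independent uniform variables on $[-e/\eta,e/\eta]$. Thus $0\le\hat\Psi\le1$. By Hoeffding's inequality, $1-\hat\Psi(v)\le2e^{-L/K}$ for $|v|\le\varepsilon L/2$. Since $\hat k$ decreases rapidly,
$$\sup_{\mathbb R}|k_n-k|=O(\ell^{-N})\qquad\text{for every }N. \tag{24}$$

(3) For $h\in\mathcal B(\rho'\ell)$, the function
$$\tilde h(z)=h(z)k_n(z)+h(-z)k_n(-z)$$
is even and has type at most $(1-\varepsilon)L$. By (23), $|\tilde h(z)|\le n^{-1/K}e^{L|\operatorname{Im}z|}$ when $z$ is imaginary, and also when $z$ is real with $|z|\ge\alpha$.

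By Lemma 2, $\int_{\beta>\alpha}\tilde h(\omega)\kappa_r\,d(\widehat A_n-A)=O(n^{-1/K})$. By (22), the part of this integral over $\beta>r$ is also $O(n^{-1/K})$. For $\alpha<\beta\le r$, (24) gives
$$\tilde h(\omega)\,\kappa_r(\beta)=\chi(\beta/r)\,h(\omega)+O(\ell^{-N}).$$
Both measures have mass at most $\ell$, and $N$ is arbitrary, so (8) follows. ∎

*Proof of Theorem 3.* Take $\delta\le\min(\eta/3,1/4)$. With probability tending to $1$,
$$(1+\delta/2)\beta_1\le\hat r\le(1+2\delta)\beta_1\le3 .$$
Then $\chi(\beta/\hat r)=1$ on $[(\frac12+\eta)\beta_1,\beta_1]$. Write $\omega=\omega_{\hat r}$ and $\Lambda=\rho'\ell$. For $x\ge\hat r$, both $G(x)$ and $\widehat G_n(x)$ vanish. For $x<\hat r$ with $g(x)>0$,
$$G(x)=\int1_{\{\omega(x)>\omega(\beta)\}}\,\chi(\beta/\hat r)\,A(d\beta).$$

The functions $z\mapsto\Phi(\Lambda(\omega(x)-z))$ belong to a fixed multiple of $\mathcal B(\Lambda)$. By (8), we may replace $\widehat A_n$ by $A$ in (10), at a cost $o_P(1/\ell)$ uniformly in $x$.

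Extend $g$ by a constant beyond $2$. Put $\varrho(y)=(gR_{\hat r})(x)$ when $y=\omega(x)\in[0,\hat r/2)$, and $\varrho=0$ elsewhere. On the event considered, these functions are uniformly bounded and equicontinuous on $\mathbb R$. Changing variables and using (9), we get
$$\begin{aligned}\int g\,|\widehat G_n-G|\,dx&\le\frac1\Lambda\int\chi(\beta/\hat r)\,A(d\beta)\int\varrho\Big(\omega(\beta)+\frac v\Lambda\Big)\,|\Phi(v)-1_{\{v>0\}}|\,dv+o_P(1/\ell)\\&=\frac\pi{2\Lambda}\int gR_{\hat r}\,dA+o_P(1/\ell).\end{aligned}$$
Finally, $R_r(\beta)$ is a continuous function of $\beta/r\in(\frac12,1]$. Hence $R_{\hat r}-R_{\beta_1}$ is uniformly small on $[(\frac12+\eta)\beta_1,\beta_1]$ when $\delta$ is small. ∎

## D. Proof of Theorem 4

We use the notation of Section C with $r=\beta_1$, on the event that $A$ is $\theta$-separated. Put
$$d=\frac{4\pi\theta}\ell,\qquad t=L-1-\frac{2\pi}d=\Big(\rho-\frac1{2\theta}\Big)\ell-1,\qquad y=\omega^2=\alpha^2-\lambda^2 .$$
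Let $\omega_i,\lambda_i,y_i$ be the values at $\beta_i$. Since $\omega_1=0$, the distinct points among the $\pm\omega_i$ are at least $d$ apart. The $\beta_i$ are at least $1/(K\ell^2)$ apart.

(1) *A function vanishing at the indices.* For $1\le k\le\lceil2/d\rceil$, let $l_k=(k-\frac12)d$. The cell $[(k-1)d,kd)$ contains at most one $\omega_i$. Let $z_k$ be this point if there is one, and let $z_k=l_k+\sqrt{-1}\,d$ otherwise. Define
$$Q(z)=\cos(\pi z/d)\prod_k\frac{z^2-z_k^2}{z^2-l_k^2}.$$
This is an even entire function of type $\pi/d$ that vanishes at every $\omega_i$. We claim that
$$\sup_{\mathbb R}|Q|\le\ell^K,\qquad |Q(\omega)|\ge\ell^{-K}\min_i|y-y_i|\quad\text{for }\alpha<\beta\le2. \tag{25}$$

Write the product as a product of ratios $(z-z')/(z-l)$, where $(z',l)=\pm(z_k,l_k)$ and $|z'-l|\le d$. If $|z-l|\ge2d$, the modulus of the ratio is within $d/|z-l|\le\frac12$ of $1$. These deviations sum to at most $K\log\ell$. So the product of all such ratios has modulus between $\ell^{-K}$ and $\ell^K$.

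At most four points $l$ satisfy $|z-l|<2d$. Divide $|\cos(\pi z/d)|$ by the corresponding factors $|z-l|$. The quotient is at most $\ell^K$ for real $z$, which proves the upper bound in (25). It is at least $1/K$ for $z=\omega$, because $|\cos(\pi z/d)|\ge\min(1,D/d)/K$, where $D$ is the distance from $z$ to the nearest zero.

It remains to bound the corresponding numerators from below at $z=\omega$. A nonreal $z'$ is at distance at least $d/2$ from both axes. At most one of the distinct points $\pm\omega_i$ is within distance less than $d/2$ of $\omega$. If that point is nonzero, it contributes a factor at least $|y-y_i|/K$. If it is $0$, it occurs twice and contributes $|y-y_1|$. This proves (25).

(2) *Concentration.* Let $h(z)=Q(z)\overline{Q(\bar z)}$. It is even, of type at most $2\pi/d$, and equal to $|Q|^2$ on both axes. The function $\cosh(t\sqrt{\alpha^2-z^2})$ is even, entire, of type $t$, and bounded by $1$ for real $|z|\ge\alpha$. Set
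$$W(\beta)=\kappa_r(\beta)\cosh(t\lambda)\,h(\omega)\ge0,\qquad \beta>\alpha .$$
Since $W$ vanishes at every $\beta_i$, Lemma 2 and (25) give
$$\int_{\beta>\alpha}W\,d\widehat A_n\le e^{o(\ell)}. \tag{26}$$
Now $|y-y_i|=(\lambda+\lambda_i)|\beta-\beta_i|$. By (25) and (26),
$$\widehat A_n\big(\{\beta\ge\alpha+\eta/4:\ \min_i|\beta-\beta_i|>\ell^{-4}\}\big)\le n^{-1/K}. \tag{27}$$

(3) *Mass and center of a cluster.* Fix $i$ with $\lambda_i\ge\eta/4$. Let $I$ be any interval such that
$$[\beta_i-\ell^{-4},\beta_i+\ell^{-4}]\subset I\subset[\beta_i-2\ell^{-3},\beta_i+2\ell^{-3}]. \tag{28}$$
For $p=1,2$, the function $h(z)/(z^2-y_i)^p$ is even and entire, and $z^2-y_i\ge\lambda_i^2$ for real $|z|\ge\alpha$. So Lemma 2 applies to $W_p=W/(y-y_i)^p$. Outside $I$ we have $|W_p|\le\ell^KW$. Together with (26), this gives
$$\Big|\int_IW_p\,d(\widehat A_n-A)\Big|\le e^{o(\ell)},\qquad p=1,2. \tag{29}$$

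Regard $h$ as an entire function of $y$. On the complex disk $|y-y_i|\le\ell^{-2}$ we have $|\operatorname{Im}\sqrt y|\le1/\ell$. By the Phragmén–Lindelöf bound, $|h|\le\ell^K$ there. By Cauchy's estimates, $h/(y-y_i)^2$ and its first two $y$-derivatives are bounded by $\ell^K$ for $\beta\in I$. By (25), this function is at least $\ell^{-K}$ on $I$.

On $I$, $\beta$ is a smooth function of $y$ with bounded derivatives. Hence, for $\varphi=1$ or $\varphi=\beta-\beta_i$, the ratio $\varphi/W_2$ and its first two $y$-derivatives are bounded by $\ell^Ke^{-t\lambda_i}$. Taylor's formula at $y_i$ gives, on $I$,
$$\varphi=e_2W_2+e_1W_1+e_0(\beta)\,W,\qquad |e_2|+|e_1|+|e_0(\beta)|\le\ell^Ke^{-t\lambda_i},$$
where $e_1,e_2$ do not depend on $\beta$. By (26) and (29), uniformly in $i$ and $I$,
$$|\widehat A_n(I)-A^i|+\Big|\int_I(\beta-\beta_i)\,d\widehat A_n\Big|\le e^{-t\lambda_i+o(\ell)}. \tag{30}$$

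(4) *Conclusion.* Call an open interval of length $\ell^{-3}$ selected if its $\widehat A_n$-mass is at least $\ell^{-3}$. By (27), a selected interval that meets $[\alpha+\eta/2,\infty)$ comes within $\ell^{-4}$ of some $\beta_i$, and then $\lambda_i\ge\eta/4$. For any $i$ with $\lambda_i\ge\eta/4$, (30) and $A^i\ge\ell^{-2}$ show that every open interval of length $\ell^{-3}$ containing $[\beta_i-\ell^{-4},\beta_i+\ell^{-4}]$ is selected.

The components that meet $[\alpha+\eta,\infty)$ therefore correspond, in order, to $\beta_1,\beta_2,\dots$, and each satisfies (28). Apply (30) with $I=I_i$, and use $\widehat A_n(I_i)\ge\ell^{-3}$. ∎

## E. Proof of Theorem 5

Again take $r=\beta_1$. With $J=\lfloor\alpha L/(16e)\rfloor$, put
$$\psi(v)=\operatorname{sinc}^{2J}(ev/\alpha),\qquad h(v)=\operatorname{sinc}^2(Lv/16).$$
Both functions are even and have type at most $L/8$. They lie in $[0,1]$ on the real axis, are at least $1$ on the imaginary axis, and equal $1$ at $0$. Moreover $\psi\le e^{-2J}$ for real $|v|\ge\alpha$.

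Let $H$ be any of $\psi$, $h\psi$ and $h^2\psi^2$. By Lemma 2 and the hypothesis on $A$,
$$\frac1C-o(1)\le\int_{\beta>\alpha}H(\omega)\,\kappa_r\,d\widehat A_n\le K_0C, \tag{31}$$
where $K_0$ is an absolute constant, which we choose to bound $\kappa_r$ as well.

Let $E=[\beta_1-M\ell^{-2},2]$. On $(\alpha,2]\setminus E$ we have $\omega^2\ge\alpha M\ell^{-2}$, so $h(\omega)\le K/M$. For $M$ large, (31) with $H=\psi$ and $H=h\psi$ gives
$$\int_Eh\psi\,\kappa_r\,d\widehat A_n\ge\frac1{2C}.$$
The Cauchy–Schwarz inequality and (31) with $H=h^2\psi^2$ then yield $\widehat A_n(E)\ge1/(4K_0^2C^3)$. If $z$ is at most this number, $\overline\beta_n(z)\ge\beta_1-M\ell^{-2}$.

For $\beta\ge\beta_1+M\ell^{-2}$, the number $\omega$ is imaginary and $L|\omega|\ge\rho\sqrt{\beta_1M}$. The infimum of $h(\omega)\psi(\omega)$ over this set therefore tends to infinity with $M$, uniformly in $n$. By (31), $\widehat A_n([\beta_1+M\ell^{-2},2])<z$ for $M$ large. Hence $\overline\beta_n(z)\le\beta_1+M\ell^{-2}$. ∎

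## References

Aït-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* **37** 2202–2244.

Aït-Sahalia, Y. and Jacod, J. (2012). Identifying the successive Blumenthal–Getoor indices of a discretely observed process. *Ann. Statist.* **40** 1430–1464.

Bertero, M., Boccacci, P. and Pike, E. R. (1982). On the recovery and resolution of exponential relaxation rates from experimental data: a singular-value analysis of the Laplace transform inversion in the presence of noise. *Proc. R. Soc. Lond. A* **383** 15–29.

Bull, A. D. (2016). Near-optimal estimation of jump activity in semimartingales. *Ann. Statist.* **44** 58–86.

Candès, E. J. and Fernandez-Granda, C. (2014). Towards a mathematical theory of super-resolution. *Comm. Pure Appl. Math.* **67** 906–956.

de Castro, Y. and Gamboa, F. (2012). Exact reconstruction using Beurling minimal extrapolation. *J. Math. Anal. Appl.* **395** 336–354.

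Donoho, D. L. (1992). Superresolution via sparsity constraints. *SIAM J. Math. Anal.* **23** 1309–1331.

Jing, B.-Y., Kong, X.-B., Liu, Z. and Mykland, P. (2012). On the jump activity index for semimartingales. *J. Econometrics* **166** 213–223.

Mies, F. (2020). Rate-optimal estimation of the Blumenthal–Getoor index of a Lévy process. *Electron. J. Stat.* **14** 4165–4206.

Moitra, A. (2015). Super-resolution, extremal functions and the condition number of Vandermonde matrices. In *Proc. 47th ACM Symposium on Theory of Computing* 821–830.

Reiß, M. (2013). Testing the characteristics of a Lévy process. *Stochastic Process. Appl.* **123** 2808–2828.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** 183–216.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
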